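# A short proof of Fackler's maximal regularity theorem for operators of bounded variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fackler proved that $\dot u+A(t)u=f$ has a solution with maximal $L^p$-regularity when $A(t)$ moves with bounded variation in a complex family of operators with a common trace space. We give a short proof. If solutions are measured on the whole half-line, a jump of size $\delta$ multiplies $\|\dot u\|_p+\|f\|_p$ by at most $1+L\delta$. Existence needs no other a priori estimate. We also prove uniqueness, which the original paper obtained only for accretive operators.

## 1. Known results and what is new

Let $X$ be a complex Banach space and $1<p<\infty$. Consider

$$\dot u(t)+A(t)u(t)=f(t),\qquad u(0)=v \tag{P}$$

on $I=(0,T)$ or $I=\mathbb R_+$, with $f\in L^p(I;X)$. A *solution* is a function $u\in W^{1,p}(I;X)$ with $u(0)=v$ such that, for almost every $t$, $u(t)\in D(A(t))$ and the equation holds. Then $A(\cdot)u(\cdot)\in L^p(I;X)$, so every solution has maximal regularity. We write $\|\cdot\|_q$ for $L^q$-norms in time and $\operatorname{Var}x$ for the total variation of a path $x$.

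The following is the main theorem of [F] (Definition 2.3 and Theorem 2.9).

**Theorem A (Fackler).** *Let $X$ be a UMD space. Let $E,F_1,F_2$ be complex Banach spaces with $F_1$ reflexive and $F_1\hookrightarrow X\hookrightarrow F_2$. Let $\mathcal P:E\to\mathcal L(F_1,F_2)$ be bounded and linear, and let $A_a$ be the part of $\mathcal P(a)$ in $X$. Let $U\subset O\subset E$, with $U$ closed and convex, and assume:*

*(i) $\operatorname{dist}(U,E\setminus O)>0$.*

*(ii) There is $\phi\in(0,\pi/2)$ such that, for $a\in O$, the spectra of $\mathcal P(a)$ in $F_2$ and of $A_a$ in $X$ lie in the sector $|\arg z|<\phi$. Outside this sector, $(1+|z|)(z-\mathcal P(a))^{-1}$ is bounded and $(1+|z|)(z-A_a)^{-1}$ is $\mathcal R$-bounded, uniformly in $a\in O$.*

*(iii) The trace spaces $(X,D(A_a))_{1-1/p,p}$, $a\in O$, equal one space $Y$, with uniformly equivalent norms.*

*If $x:[0,T]\to U$ has bounded variation and $A(t)=A_{x(t)}$, then (P) has a solution for all $v\in Y$ and $f\in L^p(0,T;X)$.*

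For symmetric forms of bounded variation, maximal $L^2$-regularity is due to Dier [D], with another proof by El-Mennaoui and Laasri [EL]. Theorem A covers non-symmetric elliptic operators; see the survey [ADF]. The later theorem of Achache and Ouhabaz [AO] on piecewise $H^{1/2}$ forms allows only finitely many jumps, so it does not contain Theorem A. Some regularity in time is needed even for elliptic operators, since Niebel [N] has given a counterexample with $C^{1/2}$ coefficients. I know of no proof of Theorem A other than the original one.

That proof has four stages:

1. It proves three Lipschitz estimates for autonomous problems, using contour integrals and infinite-dimensional holomorphy [F, Propositions 5.1, 5.2, 6.1].
2. It bounds $u$ in $C([0,T];Y)$ for step paths [F, Theorem 2.8]. This takes a telescoping sum, an absorption argument for small variation, and a decomposition of the path into pieces of small variation.
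3. It inserts this bound into a second telescoping sum to bound $\dot u$.
4. It approximates $x$ by averages and takes weak limits, using $F_1$ and $F_2$.

We keep two of Fackler's ideas: adding jumps one at a time, and obtaining Lipschitz dependence from holomorphy. The new point is to use the autonomous estimate **in both directions on the half-line**. The quantity $\|\dot u\|_p+\|f\|_p$ then already controls the value of $u$ at the next jump, so the estimate for it closes by itself.

This removes stage 2 and two of the three estimates in stage 1. The remaining estimate is the scalar Schwarz lemma, and stage 3 becomes a short induction. The limit is taken in $X$ alone.

The resulting theorem is also stronger:

- The solution is always unique. This is left open in [F, Section 3].
- The bound is explicit, exponential in $\operatorname{Var}x$, and independent of $T$.
- The family $A_a$ need only be holomorphic. The spaces $F_1,F_2$ and the convexity and closedness of $U$ play no role.

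No result of [F] is used below.

## 2. The theorem and its proof

Let $X$ be reflexive and let $Y\hookrightarrow X$ be a Banach space. Let $U$ be any subset of a complex Banach space $E$, let $r>0$, and put
$$\Omega=\{a\in E:\operatorname{dist}(a,U)<r\}.$$
For $a\in\Omega$ let $-A_a$ generate a $C_0$-semigroup on $X$. We assume that there is $M\ge1$ with the following properties.

**(H1)** $\|e^{-tA_a}\|\le M$ and $\|A_a^{-1}\|\le M$ for all $a\in\Omega$, $t\geq 0$. For each $\lambda\ge0$, the map $a\mapsto(\lambda+A_a)^{-1}\in\mathcal L(X)$ is holomorphic on $\Omega$.

**(H2)** For $a\in\Omega$ and $f\in L^p(\mathbb R_+;X)$, the autonomous problem $\dot w+A_aw=f$, $w(0)=v$ has a solution on $\mathbb R_+$ if and only if $v\in Y$. In that case
$$M^{-1}\big(\|v\|_Y+\|f\|_p\big)\le\|\dot w\|_p+\|f\|_p\le M\big(\|v\|_Y+\|f\|_p\big).$$

Both hypotheses concern autonomous problems only. Section 3 checks that they hold in the setting of Theorem A.

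**Theorem B.** *Assume (H1) and (H2), and put $L=2M^2/r$. Let $x:[0,T]\to U$ have bounded variation and let $A(t)=A_{x(t)}$. For all $v\in Y$ and $f\in L^p(0,T;X)$, problem (P) has exactly one solution, and*
$$\|\dot u\|_p+\|f\|_p\le M e^{L\operatorname{Var}x}\big(\|v\|_Y+\|f\|_p\big). \tag{1}$$

We use the Schwarz lemma in the following form. Write $\hat g(\lambda)=\int_0^\infty e^{-\lambda t}g(t)\,dt$.

**Lemma.** *Let $1<q\le\infty$, and let $g_c\in L^q(\mathbb R_+;X)$ satisfy $\|g_c\|_q\le C$ for all $c\in\Omega$. Suppose that $c\mapsto\hat g_c(\lambda)$ is holomorphic for each $\lambda>0$. Then*
$$\|g_b-g_a\|_q\le\frac{2C}{r}\,\|b-a\|\qquad(a,b\in U).$$

*Proof.* Put $\delta=\|b-a\|$. The claim is trivial unless $0<\delta<r$.

The finite sums $\psi(t)=\sum_je^{-\lambda_jt}\xi_j$, with $\lambda_j>0$ and $\xi_j\in X^*$, are dense in $L^{q'}(\mathbb R_+;X^*)$, because the Laplace transform is injective. Take such a $\psi$ with $\|\psi\|_{q'}\le1$. The scalar function
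$$h(z)=\int_0^\infty\big\langle g_{a+z(b-a)/\delta}(t)-g_a(t),\,\psi(t)\big\rangle\,dt$$
is holomorphic for $|z|<r$, is bounded by $2C$, and vanishes at $0$. The Schwarz lemma gives $|h(\delta)|\le2C\delta/r$. Now take the supremum over $\psi$. ∎

### Proof of Theorem B

**Step 1: finitely many jumps.** Extend $f$ by zero to $\mathbb R_+$, and put
$$N(u)=\|\dot u\|_{L^p(\mathbb R_+;X)}+\|f\|_{L^p(\mathbb R_+;X)}.$$
Consider a step path $[0,\infty)\to U$ with successive values $a_0,\dots,a_n$. We claim that the corresponding problem (P) has a solution on $\mathbb R_+$ with
$$N(u)\le M\big(\|v\|_Y+\|f\|_p\big)\prod_{k=1}^n\big(1+L\|a_k-a_{k-1}\|\big). \tag{2}$$

For $n=0$ this is (H2). Let $n\ge1$, and let the last jump occur at time $s$, from $a=a_{n-1}$ to $b=a_n$. Let $u$ be the solution given by induction for the path that omits this jump and stays at $a$ forever.

The tail $w_a=u(s+\cdot)$ solves the autonomous problem for $A_a$ with right-hand side $g=f(s+\cdot)$. By the *lower* bound in (H2),
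$$u(s)\in Y,\qquad \|u(s)\|_Y+\|g\|_p\le MN(u). \tag{3}$$
By the *upper* bound, for every $c\in\Omega$ the problem $\dot w_c+A_cw_c=g$, $w_c(0)=u(s)$ has a solution with $\|\dot w_c\|_p\le M^2N(u)$. The Laplace transform of $\dot w_c$ is
$$\lambda(\lambda+A_c)^{-1}\big(u(s)+\hat g(\lambda)\big)-u(s),$$
which is holomorphic in $c$. The Lemma therefore gives
$$\|\dot w_b-\dot w_a\|_p\le L\|b-a\|\,N(u).$$

Replace the tail $w_a$ of $u$ by $w_b$. Since $w_b(0)=u(s)$, the resulting function $\tilde u$ is a solution for the path with the jump, and
$$N(\tilde u)\le\big(1+L\|b-a\|\big)N(u).$$
This proves (2).

**Step 2: existence.** Let $x_n(t)=x(kT/n)$ for $kT/n\le t<(k+1)T/n$, $0\le k<n$, and let $x_n(t)=x(T)$ for $t\ge T$. The jumps of $x_n$ have total size at most $\operatorname{Var}x$. Since $1+\delta\le e^\delta$, the solutions $u_n$ from Step 1 satisfy (1).

By reflexivity, a subsequence converges weakly in $W^{1,p}(0,T;X)$. Its limit $u$ satisfies (1) and $u(0)=v$.

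Put $R_n(t)=A_{x_n(t)}^{-1}$ and $R(t)=A_{x(t)}^{-1}$. These operators are bounded by $M$. Moreover, $R_n(t)\to R(t)$ in norm at every continuity point of $x$, hence outside a countable set. So $\|R_n-R\|_{p'}\to0$ on $(0,T)$ by dominated convergence. The equation for $u_n$ reads
$$u_n=R\,(f-\dot u_n)+(R_n-R)(f-\dot u_n).$$
The last term tends to $0$ in $L^1(0,T;X)$ by Hölder's inequality. Taking weak limits gives $u=R\,(f-\dot u)$, so $u$ solves (P).

This proves existence and (1). The last step is needed only for the additional assertion of uniqueness.

**Step 3: uniqueness.** We use time-dependent norms, as in Kato's stability criterion [K]. For $a\in U$ and $y\in X$ put
$$|y|_a=\sup_{t\ge0}\|e^{-tA_a}y\|.$$
Then $\|y\|\le|y|_a\le M\|y\|$, and $e^{-tA_a}$ is a contraction for $|\cdot|_a$. The function $t\mapsto e^{-tA_c}y$ has Laplace transform $(\lambda+A_c)^{-1}y$. So the Lemma, with $q=\infty$, gives
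$$|y|_b\le e^{L\|b-a\|}\,|y|_a\qquad(a,b\in U). \tag{4}$$

Let $u$ solve (P) with $v=0$ and $f=0$. Let $\nu(t)$ be the variation of $x$ on $[0,t]$, and put $m(t)=e^{-L\nu(t)}|u(t)|_{x(t)}$. For $s<t$ we have $\|x(t)-x(s)\|\le\nu(t)-\nu(s)$, so (4) gives
$$m(t)-m(s)\le e^{-L\nu(s)}\big(|u(t)|_{x(s)}-|u(s)|_{x(s)}\big)\le M\int_s^t\|\dot u\|. \tag{5}$$
Thus $m$ is the sum of an absolutely continuous function and a nonincreasing one. Hence $m'$ exists almost everywhere, and $m(t)\le m(0)+\int_0^tm'$.

For almost every $s$, the function $u$ is differentiable at $s$ with $\dot u(s)=-A(s)u(s)$. For such $s$,
$$u(t)=e^{-(t-s)A(s)}u(s)+o(t-s)\qquad(t\downarrow s).$$
Contractivity and the first inequality in (5) now give $m'\le0$ almost everywhere. Therefore $m\le m(0)=0$, and $u=0$. ∎

**Remark.** The trace bound of [F, Theorem 2.8] is a by-product. For a step path and any time $s$, apply (2) and (3) to the path stopped at $s$. This gives
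$$\|u(s)\|_Y\le M^2e^{L\operatorname{Var}x}\big(\|v\|_Y+\|f\|_p\big).$$

## 3. Theorem B implies Theorem A

This is standard autonomous theory. We give the details to show that the constants are uniform.

UMD spaces are reflexive. By (i) we can choose $r>0$ with $\Omega\subset O$. Below, $C$ denotes constants independent of $a\in O$.

**(H1).** By (ii), $A_a$ is invertible and sectorial of angle less than $\pi/2$. It is densely defined because $X$ is reflexive. So $-A_a$ generates an analytic $C_0$-semigroup, and
$$\|A_a^{-1}\|+\|e^{-tA_a}\|+\|tA_ae^{-tA_a}\|\le C\qquad(t>0).$$
Also by (ii), $\lambda+\mathcal P(a):F_1\to F_2$ is an isomorphism for $\lambda\ge0$. Inversion is holomorphic, and $(\lambda+A_a)^{-1}$ is the restriction of $(\lambda+\mathcal P(a))^{-1}$ to $X$. This proves (H1).

**(H2).** Autonomous solutions are unique, since $-A_a$ is a generator. For $v=0$ we use Weis's theorem [W], as [F] does. It states that on a UMD space the $\mathcal R$-bound in (ii) yields a solution on $\mathbb R_+$ with $\|\dot w\|_p\le C\|f\|_p$. The constant depends only on $X$, $p$ and that $\mathcal R$-bound (see also [GW]).

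The rest is the classical trace theorem. Put
$$K(t,v)=\inf\big\{\|v-y\|+t\|y\|_{D(A_a)}:y\in D(A_a)\big\}.$$
By definition, the norm of $v$ in $(X,D(A_a))_{1-1/p,p}$ is the $L^p(\mathbb R_+)$-norm of $K(t,v)/t$. By (iii) it is uniformly equivalent to $\|v\|_Y$.

The semigroup bounds give $\|A_ae^{-tA_a}v\|\le CK(t,v)/t$. So for $v\in Y$, adding $e^{-tA_a}v$ to Weis's solution gives existence and the upper bound.

Conversely, let $w$ be a solution with $w(0)=v$. Choosing $y=w(t)$ gives
$$\frac{K(t,v)}t\le\frac1t\int_0^t\|\dot w\|+C\|f(t)-\dot w(t)\|\qquad\text{for a.e. }t.$$
Hardy's inequality now gives $v\in Y$ and the lower bound.

This proves Theorem A, together with uniqueness and the bound (1). ∎

The same argument applies when $\mathcal P$ is continuous and affine and $U$ is an arbitrary set satisfying (i).

## 4. Forms and elliptic operators

For completeness we recover the principal applications in [F]. Let $V\hookrightarrow H$ be densely embedded complex Hilbert spaces. For $\alpha,\beta>0$, let $\mathcal F(\alpha,\beta)$ be the set of $\mathcal A\in\mathcal L(V,V')$ with
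$$\|\mathcal A\|\le\beta,\qquad\operatorname{Re}\langle\mathcal Ay,y\rangle\ge\alpha\|y\|_V^2\quad(y\in V).$$
Write $A$ for the part of $\mathcal A$ in $H$, and take $(F_1,X,F_2)=(V,H,V')$.

The standard resolvent estimates for coercive forms give (ii) uniformly on $\mathcal F(\alpha,\beta)$, since $\mathcal R$-boundedness on a Hilbert space is boundedness. So only (i) and (iii) need checking.

**Corollary 1.** *Let $\mathcal A:[0,T]\to\mathcal F(\alpha,\beta)$ have bounded variation, and let $1<p<2$. Then (P) has a unique solution for all $f\in L^p(0,T;H)$ and $v\in(H,V)_{2-2/p,p}$.*

*Proof.* Let $\mathcal P$ be the identity of $E=\mathcal L(V,V')$. Take $U=\mathcal F(\alpha,\beta)$ and $O=\mathcal F(\alpha/2,\beta+\alpha/2)$, so that (i) holds.

Let $\mathcal A\in O$. Coercivity gives
$$\|y\|_V\le C\|y\|_H^{1/2}\|Ay\|_H^{1/2}\qquad(y\in D(A)). \tag{6}$$
For $v\in V$ put $y=(1+tA)^{-1}v$. Testing $y-v+tAy=0$ with $y-v$ gives
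$$\|y-v\|_H^2=t\operatorname{Re}\langle\mathcal Ay,v\rangle-t\operatorname{Re}\langle\mathcal Ay,y\rangle\le Ct\|v\|_V^2.$$
Since $t\|Ay\|_H=\|y-v\|_H$, it follows that
$$K(t,v)\le Ct^{1/2}\|v\|_V. \tag{7}$$

Inequalities (6) and (7) say that $V$ is of class $1/2$ between $H$ and $D(A)$. The reiteration theorem [BL, Theorem 3.5.3] then gives $(H,D(A))_{\theta,p}=(H,V)_{2\theta,p}$ for $0<\theta<1/2$. Its constants depend only on $\theta$, $p$ and the constants in (6) and (7). Taking $\theta=1-1/p$ gives (iii). ∎

For $p=2$ one has $(H,D(A))_{1/2,2}=D(A^{1/2})$, with constants uniform on $\mathcal F(\alpha,\beta)$ [L, Chapter 4]. So (iii), with $Y=V$, is the square root estimate $\|A_a^{1/2}y\|_H\simeq\|y\|_V$, uniformly for $a\in O$.

**Corollary 2.** *Let $x:[0,T]\to L^\infty(\mathbb R^d;\mathbb C^{d\times d})$ have bounded variation. Suppose that for some $\alpha>0$ and every $t$ we have $\operatorname{Re}\,(x(t)\xi\cdot\bar\xi)\ge\alpha|\xi|^2$ almost everywhere, for all $\xi\in\mathbb C^d$. Let $A(t)=-\operatorname{div}x(t)\nabla$ on $H=L^2(\mathbb R^d)$, and let $p=2$. Then (P) has a unique solution for all $f\in L^2(0,T;H)$ and $v\in H^1(\mathbb R^d)$.*

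*Proof.* Passing from $u$ to $e^{-t}u$, we may work with the affine family $A_a=1-\operatorname{div}a\nabla$. Let $U$ be the range of $x$, and let $O$ be its $\alpha/2$-neighbourhood. The coefficients in $O$ are uniformly bounded and uniformly elliptic.

The solution of the Kato problem [AHLMT] states that $(-\operatorname{div}a\nabla)^{1/2}$ has domain $H^1(\mathbb R^d)$ and that $\|(-\operatorname{div}a\nabla)^{1/2}y\|_2\simeq\|\nabla y\|_2$. The constants depend only on $d$ and the ellipticity bounds. Hence $\|A_a^{1/2}y\|_2\simeq\|y\|_{H^1}$ uniformly on $O$, which is (iii). ∎

The applications to mixed boundary conditions and higher order systems follow from Theorem A as in [F], with the square root theorems of [AKM] and [AHMT] in place of [AHLMT].
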